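\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremone}{Theorem 1}
\newtheorem*{theoremtwo}{Theorem 2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\girth}{\operatorname{girth}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bN}{\mathbb N}
\newcommand{\tn}{\Theta_n}

\begin{document}

\title[Small cancellation labellings from a union bound]
{Small cancellation labellings of infinite graphs from a union bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Osajda's theorem that suitable sequences of finite
graphs of bounded degree and growing girth have $C'(\lambda)$--small
cancellation labellings over a finite alphabet. The vertices of all the graphs
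are coloured independently at random, and one additional bit marks the places
where this produces a forbidden repetition. A single union bound shows that the
resulting labelling works with probability at least $1/2$. The proof needs no
Lov\'asz Local Lemma or substitute for it, no induction, and no analysis of
overlapping paths.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The purpose of this note is to give an elementary proof of the labelling theorem
of Osajda \cite{Osa}. That theorem places prescribed sequences of finite graphs
isometrically inside Cayley graphs of finitely generated groups. We state it and
review the known proofs in Subsection~\ref{s:inlab}, describe our argument in
Subsection~\ref{s:inidea}, and turn to groups in Subsection~\ref{s:ingr}.

\subsection{The labelling theorem}
\label{s:inlab}
Let $\Theta$ be the disjoint union of finite connected graphs $\tn$, $n\in\bN$.
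A reduced labelling of $\Theta$ is a $C'(\lambda)$--labelling if, for each $n$,
a word of length at least $\lambda\girth\tn$ that is read along a path in $\tn$
is read along no other path in $\Theta$; see Section~\ref{s:constr} for the
conventions.

\begin{theoremone}[Osajda; see Theorem~\ref{t:main} below]
Suppose that the graphs $\tn$ have uniformly bounded degree, that their girths
are strictly increasing, and that $\diam\tn\leqslant A\girth\tn$ for some
constant $A$. Then, for every $\lambda>0$, the graph $\Theta$ has a
$C'(\lambda)$--labelling over a finite alphabet.
\end{theoremone}

A single graph of large girth can be labelled at random, as in the work of Gromov
\cite{Gro} and of Ollivier and Wise \cite{OW}. The difficulty lies in the
infinitely many scales: a word that must be reserved for $\Theta_1$ almost surely
reappears in later graphs (cf.\ \cite[Subsection 2.4]{Osa}).

Osajda excludes such repetitions graph by graph. He applies the Lov\'asz Local
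Lemma twice, the second time after classifying the relative positions of two
equally labelled paths. The simplest proof previously known to us is that of
Esperet and Giocanti \cite{EG}. They replace the Local Lemma by Rosenfeld's
counting method \cite{Ros}. Inside the induction on $n$ they run a second
induction, which compares the numbers of valid labellings of all sets of edges of
$\tn$. It relies on reconstructing the erased label of a path that overlaps an
equally labelled one, with separate arguments for the two directions of overlap.

We use the assumptions on girths and diameters only through the growth condition
(\ref{e:growth}) below, which is also necessary. Weaker hypotheses of this kind
have been considered before. The diameter bound is replaced by a bound on the
number of edges in \cite[Section 4]{EG} and by Tucker-Drob
\cite[Section 4]{TD}, and Yu \cite[Section 3]{Yu} allows many graphs of the same
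girth.

\subsection{Marking the repetitions}
\label{s:inidea}
Our idea is to let the repetitions occur and to record where they are. Call a
path in $\tn$ \emph{critical} if its length is $\lfloor\lambda\girth\tn\rfloor$.
Colour all the vertices of $\Theta$ at random, mark every vertex of every path
that repeats the colours of a critical path, and make the mark a part of the
label. A repetition is now marked from end to end. So it differs from the
critical path that it repeats, unless that path is also marked from end to end.
This last event is so unlikely that a union bound excludes it for all critical
paths at once.

The estimate uses two familiar devices. One is the greedy selection from the
Vitali covering lemma. The other is to show that the bad region of a random
assignment is small by counting families of disjoint bad events, as Beck
\cite{Bec} does in his algorithmic approach to the Local Lemma. Beck goes on to
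recolour the bad region. The observation that here it suffices to mark it is, as
far as we know, new. We do not optimize the alphabet, and ours is much larger than
the one in \cite{EG}.

\subsection{Groups}
\label{s:ingr}
Standard graphical small cancellation theory turns Theorem 1 into the following
statement.

\begin{theoremtwo}[Osajda; see Corollary~\ref{c:exp} below]
Some finitely generated group has a Cayley graph that contains a sequence of
expanders isometrically.
\end{theoremtwo}

The other applications in \cite{Osa} use the labelling only through Theorem 1 and
its recursive version, which we obtain in Remark~\ref{r:rec}. Our proof can
therefore be substituted there. We do not revisit the additional arguments that
those applications need, such as the construction of walls for non-exact groups
with the Haagerup property.

\section{Construction of the labelling}
\label{s:constr}

Graphs are simple, and distances are measured within connected components. A
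\emph{path} is a sequence $p=(p_1,\ldots,p_k)$ of vertices, consecutive ones
adjacent, without backtracking. Its \emph{size} is $|p|=k$ and its \emph{length}
is $k-1$. Two paths are equal only if they are equal as sequences.

An \emph{alphabet} is a set $S$ with a fixed-point-free involution
$s\mapsto\bar s$. A \emph{labelling} $m$ assigns a letter of $S$ to each directed
edge, so that $m(y,x)=\overline{m(x,y)}$. It is \emph{reduced} if distinct edges
leaving the same vertex have distinct letters. The \emph{label} of a path is the
word read along it.

\medskip

\emph{From now on $\Theta=\bigsqcup_{n\in\bN}\tn$ is a disjoint union of finite
connected graphs of degree at most $D$ and of finite girths $g_n$. We assume that
there is a constant $B\geqslant1$ with
\begin{equation}
\label{e:growth}
\sum_{n\,:\,g_n\leqslant t}|V(\tn)|\leqslant B^{t}\qquad\text{for all }t>0.
\end{equation}
We fix $\lambda\in(0,1/2]$.}

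\medskip

The bound on $\lambda$ costs nothing, since the condition $C'(\lambda)$ becomes
stronger as $\lambda$ decreases. If the girths are pairwise distinct and
$|V(\tn)|\leqslant K^{g_n}$ for all $n$, then the sum in (\ref{e:growth}) is at
most $tK^t\leqslant(2K)^t$. This covers the sequences in Theorem 1, with
$K=(D+1)^A$.

Put $k_n=\lfloor\lambda g_n\rfloor+1$. A path in $\tn$ is \emph{short} if its size
is at most $k_n$, and \emph{critical} if its size equals $k_n$. Short paths have
length at most $g_n/2$. Hence they are geodesics, and in particular they do not
repeat vertices. A critical path of size at most $k$ starts in a component with
$g_n<k/\lambda$, and each vertex starts at most $D^k$ such paths. Setting
$C=\lceil DB^{1/\lambda}\rceil$, we get from (\ref{e:growth}) that
\begin{equation}
\label{e:count}
\Theta\text{ contains at most $C^k$ critical paths of size at most $k$.}
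\end{equation}

In Subsection~\ref{s:col} we choose a colouring $c$ of the vertices, and in
Subsection~\ref{s:lab} we read off the labelling from it.

\subsection{The colouring \texorpdfstring{$c$}{c}: no critical path is fully marked}
\label{s:col}
Let $L=(96DC^4)^2$ and consider colourings $c\colon V(\Theta)\to\{1,\ldots,L\}$.
Two paths $q,r$ are \emph{apart} if they have the same size and $q_j\neq r_j$ for
every $j$. Such paths may well intersect.

\begin{definition}
A short path $q$ is an \emph{echo} of a critical path $r$ if $q$ and $r$ are apart
and $c(q_j)=c(r_j)$ for every $j$. A vertex is \emph{marked} if it lies on some
echo.
\end{definition}

\begin{lemma}
\label{l:vitali}
If all the vertices of a critical path $p$ are marked, then there are pairwise
vertex-disjoint echoes $q^1,\ldots,q^h$, each meeting $p$, with
$|p|\leqslant3\sum_i|q^i|$.
\end{lemma}

\begin{proof}
Go through the finitely many echoes that meet $p$ in order of non-increasing
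size, and keep each one that is disjoint from those already kept. Let
$q^1,\ldots,q^h$ be the echoes kept. Every vertex of $p$ lies on an echo, and this
echo meets some $q^i$ of at least its own size. So the vertex is within distance
$|q^i|-1$ of $q^i$. For fixed $i$, any two vertices with this property are at
distance at most $3(|q^i|-1)$. Since $p$ is a geodesic, it contains at most
$3|q^i|$ of them.
\end{proof}

\begin{lemma}
\label{l:union}
Choose the colours $c(x)$ independently and uniformly. With probability at least
$1/2$, every critical path in $\Theta$ has an unmarked vertex.
\end{lemma}

\begin{proof}
A \emph{witness of weight $s\geqslant1$} consists of:
\begin{itemize}
\item a critical path $p$ with $|p|\leqslant3s$;
\item pairwise vertex-disjoint short paths $q^1,\ldots,q^h$ of total size $s$, all
meeting $p$, and numbered in the order in which $p$ first meets them;
\item critical paths $r^1,\ldots,r^h$, with $r^i$ apart from $q^i$.
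\end{itemize}
This notion does not involve $c$. A witness is \emph{realized} if
$c(q^i_j)=c(r^i_j)$ for all $i,j$. By Lemma~\ref{l:vitali}, if some critical path
has all its vertices marked, then some witness is realized.

\medskip\noindent
\emph{There are at most $(32DC^4)^s$ witnesses of weight $s$.}
By (\ref{e:count}) there are at most $C^{3s}$ choices for $p$. Call the first
vertex of $p$ that lies on $q^i$ the \emph{anchor} of $q^i$. The anchors form a
set of vertices of $p$, which gives at most $2^{3s}$ choices. Write
$q^1,\ldots,q^h$ one after another as a list of $s$ vertices. There are at most
$2^s\cdot2^s$ choices for the places in the list where a new path begins and the
places occupied by anchors. Walking outwards from the anchors, we fill in the rest
of the list in at most $D^s$ ways. Finally, by (\ref{e:count}), there are at most
$\prod_iC^{|q^i|}=C^s$ choices for $r^1,\ldots,r^h$. The product of these bounds
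is $(32DC^4)^s$.

\medskip\noindent
\emph{Each is realized with probability at most $L^{-s/2}$.}
The $s$ vertices $x=q^i_j$ are distinct, and each has a partner $x'=r^i_j\neq x$
whose colour it must match. Order linearly the finitely many vertices involved.
After reversing the order if necessary, at least $s/2$ of the vertices $x$ come
later than their partners. Reveal the colours in this order. Whatever has been
revealed before it, each such $x$ matches its partner with probability $1/L$.

\medskip
Hence the probability that some witness is realized is at most
\[
\sum_{s\geqslant1}(32DC^4)^sL^{-s/2}=\sum_{s\geqslant1}3^{-s}=\frac12.\qedhere
\]
\end{proof}

\subsection{The labelling \texorpdfstring{$m$}{m}: colours together with marks}
\label{s:lab}
Fix a colouring $c$ for which every critical path has an unmarked vertex. Let
$\mu(x)=1$ if $x$ is marked, and $\mu(x)=0$ otherwise. Choose greedily a colouring
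$b$ of $V(\Theta)$ with $D^2+1$ colours in which distinct vertices at distance at
most $2$ have distinct colours. For a vertex $x$ and a directed edge $(x,y)$ put
\[
f(x)=\bigl(b(x),c(x),\mu(x)\bigr),\qquad m(x,y)=\bigl(f(x),f(y)\bigr).
\]
Adjacent vertices have different values of $f$. So $m$ is a labelling over the
finite alphabet of ordered pairs of distinct triples, with the involution that
swaps the two triples.

\begin{theorem}[$C'(\lambda)$--labelling]
\label{t:main}
The labelling $m$ is reduced, and a path of length at least $\lambda g_n$ in $\tn$
does not share its label with any other path in $\Theta$.
\end{theorem}

\begin{proof}
The neighbours of a vertex have distinct $b$--colours, so $m$ is reduced.

Suppose that a path $p$ in $\tn$, of length at least $\lambda g_n$, has the same
label as a path $q\neq p$ in $\Theta_{n'}$, where possibly $n'=n$. Then
$f(p_j)=f(q_j)$ for all $j$. In a reduced labelling a path is determined by its
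label and its $j$-th vertex, for any one $j$. Hence $p$ and $q$ are apart.

Since $|p|=|q|\geqslant k_n$, we may cut both paths down to their first
$\min\{k_n,k_{n'}\}$ vertices. Now both are short, and one of them is critical.
The other is an echo of it, so all its vertices are marked. As
$\mu(p_j)=\mu(q_j)$ for all $j$, all the vertices of the critical one are marked
too. This contradicts the choice of $c$.
\end{proof}

This proves Theorem 1.

\subsection{Remarks on recursiveness and on the growth condition}
\label{s:rem}

\begin{remark}
\label{r:rec}
If $(\tn)$ is a recursive sequence with strictly increasing girths, then $m$ can be
chosen recursive, as in \cite[Remark 2.8]{Osa}. Decrease $\lambda$ to a rational
number, and let $\Theta^{(k)}$ be the union of the components with $k_n=k$. It is
finite and computable from $k$. A witness whose path $p$ lies in $\Theta^{(k)}$
involves only $\Theta^{(1)},\ldots,\Theta^{(k)}$, and its paths $q^i$ lie in
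$\Theta^{(k)}$.

Suppose that $\Theta^{(1)},\ldots,\Theta^{(k-1)}$ are already coloured, and colour
$\Theta^{(k)}$ at random. The bound $L^{-s/2}$ still holds for these witnesses: put
the previously coloured vertices first, and reverse the order, if necessary, only
within $\Theta^{(k)}$. Thus some colouring of $\Theta^{(k)}$ realizes none of them,
and an exhaustive search finds one. The marks on $\Theta^{(k)}$ are then computed
from the colours chosen so far.
\end{remark}

\begin{remark}
Condition (\ref{e:growth}) cannot be weakened. Suppose that $\Theta$ has a
$C'(\lambda)$--labelling over a finite alphabet $S$. Every vertex of $\tn$ starts a
path of length $\lceil\lambda g_n\rceil$, obtained by walking to a cycle and then
around it. All these paths have different labels. So for $t\geqslant1$ the sum in
(\ref{e:growth}) is at most
$(|S|+1)^{\lceil\lambda t\rceil}\leqslant(|S|+1)^{(\lambda+1)t}$, and for $t<1$ it
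is empty.
\end{remark}

\section{Groups containing the graphs \texorpdfstring{$\tn$}{Theta n}}
\label{s:groups}

Given a labelling of $\Theta$ over $S$, let $G$ be the group generated by $S$
subject to the relations $s\bar s=1$, for $s\in S$, and $w=1$, for all labels $w$
of closed paths in $\Theta$. Reading labels from a base vertex defines a map from
each $\tn$ to the Cayley graph of $(G,S)$. We quote the basic result of graphical
small cancellation theory, which goes back to Gromov \cite{Gro}.

\begin{theorem}[{\cite[Theorem 1]{Oll}, \cite[Theorem 5.10]{Gru}}]
\label{t:emb}
For a $C'(1/6)$--labelling of $\Theta$, each of these maps is an isometric
embedding.
\end{theorem}

\begin{corollary}
\label{c:exp}
If $\Theta$ has bounded degree and satisfies \textup{(\ref{e:growth})}, then all
the graphs $\tn$ embed isometrically into the Cayley graph of one finitely
generated group. The sequence $(\tn)$ can be taken to be a sequence of expanders.
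\end{corollary}

\begin{proof}
For the first assertion apply Theorem~\ref{t:main} with $\lambda=1/6$, and then
Theorem~\ref{t:emb}. For the second, take the $6$--regular Ramanujan graphs
$X^{5,\ell}$ of Lubotzky, Phillips and Sarnak \cite{LPS}, where $\ell$ runs over
the large primes congruent to $1$ modulo $4$. The graph $X^{5,\ell}$ has at most
$\ell^3$ vertices and girth at least $2\log_5\ell$. A subsequence with strictly
increasing girths therefore has $|V(\tn)|\leqslant(5^{3/2})^{g_n}$, and so it
satisfies (\ref{e:growth}).
\end{proof}

\begin{thebibliography}{LPS88}

\bibitem[Bec91]{Bec}
J.~Beck, \emph{An algorithmic approach to the Lov\'asz local lemma.~I},
Random Structures Algorithms \textbf{2} (1991), 343--365.

\bibitem[EG23]{EG}
L.~Esperet and U.~Giocanti, \emph{Optimization in graphical small cancellation
theory}, arXiv:2306.03474 (2023).

\bibitem[Gro03]{Gro}
M.~Gromov, \emph{Random walk in random groups},
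Geom. Funct. Anal. \textbf{13} (2003), 73--146.

\bibitem[Gru15]{Gru}
D.~Gruber, \emph{Groups with graphical $C(6)$ and $C(7)$ small cancellation
presentations}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2051--2078.

\bibitem[LPS88]{LPS}
A.~Lubotzky, R.~Phillips, and P.~Sarnak, \emph{Ramanujan graphs},
Combinatorica \textbf{8} (1988), 261--277.

\bibitem[Oll06]{Oll}
Y.~Ollivier, \emph{On a small cancellation theorem of Gromov},
Bull. Belg. Math. Soc. Simon Stevin \textbf{13} (2006), 75--89.

\bibitem[OW07]{OW}
Y.~Ollivier and D.~T.~Wise, \emph{Kazhdan groups with infinite outer automorphism
group}, Trans. Amer. Math. Soc. \textbf{359} (2007), 1959--1976.

\bibitem[Osa20]{Osa}
D.~Osajda, \emph{Small cancellation labellings of some infinite graphs and
applications}, Acta Math. \textbf{225} (2020), 159--191; arXiv:1406.5015.

\bibitem[Ros20]{Ros}
M.~Rosenfeld, \emph{Another approach to non-repetitive colorings of graphs of
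bounded degree}, Electron. J. Combin. \textbf{27} (2020), Paper 3.43.

\bibitem[TD26]{TD}
R.~Tucker-Drob, \emph{Obstructions to coarse universality for finitely generated
groups}, arXiv:2607.00963 (2026).

\bibitem[Yu26]{Yu}
G.~Yu, \emph{Projections in reduced group $C^*$-algebras with prescribed trace
values in $(0,1)$}, arXiv:2610.35674 (2026).

\end{thebibliography}

\end{document}
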